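\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\numberwithin{equation}{section}

\begin{document}

\title{Distributed clustering with discrete resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{distributed clustering process} of Coffman, Courtois, Gilbert and Piret, every vertex of $\ZZ^d$ repeatedly hands all of its resource to the richest vertex in its neighbourhood. Resources are known to escape to infinity from certain translation invariant initial states, and it has been open whether they can do so from an i.i.d.\ one. We prove that they cannot when the initial amounts are integers, or more generally lie in a well-ordered set. This holds in every dimension and needs no moment assumption. Moreover, the time at which a resource stops and the size of the cluster it joins have exponential tails. The main tool is a deterministic minimum principle, valid on transitive graphs of growth rate less than $2$. We also cover every i.i.d.\ law, including the non-atomic ones, provided amounts are compared to a fixed finite precision. Non-atomic laws with exact comparisons are not settled here.
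\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.5\baselineskip}

\paragraph{AMS Subject Classification:}
Primary: 60K35; Secondary: 68M14.

\section{Introduction}\label{sec:intro}

Let $d\geq 1$, and give each vertex $x$ of $\ZZ^d$ an amount $C_0(x)\in[0,\infty)$ of some resource. At each step, every vertex holding a positive amount looks at itself and its neighbours, and sends all it has to the richest of these. Ties are broken uniformly and independently, all vertices act at once, and amounts which arrive at the same vertex are added. Write $C_n(x)$ for the amount at $x$ after $n$ steps. This is the \emph{distributed clustering process}, introduced in 1991 by Coffman, Courtois, Gilbert and Piret for i.i.d.\ initial amounts \cite{ccgp}. We ask whether it does what its name suggests: does every resource come to rest in a finite cluster, or can some of them travel forever?

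\subsection{Absence of escape}

Let $L_n(x)$ be the position at time $n$ of the resource which started at $x$, with $L_n(x)=x$ if $C_0(x)=0$. Its \emph{resting time} and its \emph{cluster} are
\[
\tau(x)=\inf\{n: L_k(x)=L_n(x)\text{ for all }k\geq n\},\qquad
K(x)=\{y: L_n(y)=L_n(x)\text{ for some }n\}.
\]
The resource \emph{escapes} if $\tau(x)=\infty$. Recall that a set of real numbers is \emph{well-ordered} if it contains no infinite strictly decreasing sequence. The non-negative integers are an example, as is any subset of $[0,\infty)$ with finitely many points in each bounded interval.

\begin{theorem}\label{thm:main}
Let $d\geq 1$, and suppose the amounts $C_0(x)$, $x\in\ZZ^d$, are i.i.d.\ with values in a well-ordered subset of $[0,\infty)$. Then almost surely no resource escapes. Furthermore, there are constants $c_1,c_2>0$ such that
\begin{align}
\pr(\tau(x)>k)+\pr(|K(x)|>k)\leq c_1\ee^{-c_2k}\qquad\text{for all }x\text{ and all }k\geq 0. \label{eq:tails}
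\end{align}
The limit $C_\infty(x)=\lim_n C_n(x)$ exists and satisfies
\begin{align}
\ex\, C_\infty(0)=\ex\, C_0(0). \label{eq:conservation}
\end{align}
\end{theorem}

The one dimensional process was analysed in \cite{ccgp}. In higher dimensions, earlier theorems concern a fixed \emph{vertex} and not a fixed \emph{resource}. Say that the process \emph{fixates} if each vertex takes part in only finitely many transfers to or from other vertices. Van den Berg and Meester proved fixation on $\ZZ^d$ for a class of i.i.d.\ integer valued laws \cite{bm}. Hil\'ario, Louidor, Newman, Rolla, Sheffield and Sidoravicius then proved it for all translation invariant initial states \cite{hlnrss}. Fixation does not prevent escape. The identity (\ref{eq:conservation}) is Question 3 of \cite{hlnrss}, where the lack of a tail bound for the clusters is identified as the obstacle.

For general translation invariant initial states the answer is negative: van den Berg, Hil\'ario and Holroyd built a counterexample from one-ended random trees \cite{bhh}. Their example is strongly dependent, and so leaves open the i.i.d.\ setting in which the model was introduced. In that setting van den Berg and Ermakov reduced the question for continuous laws on $\ZZ^2$ to a finite computation, and gave Monte Carlo evidence for a positive answer \cite{be}. We know of no published proof of absence of escape for general integer valued laws in any dimension $d\geq 2$.

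As in \cite{be}, our aim is to show that after a bounded number of steps the vertices which still hold something do not percolate. No computation is needed. Instead we prove a \emph{minimum principle}, Lemma \ref{lem:minimum}, which prevents the amounts in a region from all rising unless a vertex there loses everything. The reason is that a vertex which rises above a given level for the last time needs two suppliers, and neither supplier can do the same job for any other vertex. This would force the graph to grow exponentially. On the other hand, discrete amounts cannot keep falling, so the flow has to stop. The argument is local and deterministic, which allows us to feed it into a Peierls estimate.

\subsection{Other graphs and initial states}

From now on $\GG=(\VV,\mathcal{E})$ is an infinite connected vertex transitive graph of finite degree $\Delta$. Write $\Lambda_r(x)$ for the ball of radius $r$ about $x$, and $b(r)=|\Lambda_r(x)|$. We assume throughout that there is an integer $R\geq 1$ with
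\begin{align}
b(R)<2^R, \label{eq:growth}
\end{align}
and we fix such an $R$. This holds for $\ZZ^d$, and for every transitive graph of subexponential growth.

\paragraph{From a fixed configuration}
The proof of fixation in \cite{hlnrss} uses mass transport, and hence invariance. For discrete amounts no invariance is needed, and well-ordering is exactly the right notion of discreteness.

\begin{theorem}\label{thm:fixation}
Let $0\in\Sigma\subseteq[0,\infty)$. The process on $\GG$ fixates almost surely from every initial configuration $C_0:\VV\to\Sigma$ if and only if $\Sigma$ is well-ordered.
\end{theorem}

\paragraph{From a dependent configuration}
Independence enters Theorem \ref{thm:main} only through the following property.

\begin{definition}[Tame initial state]\label{def:tame}
A random configuration $C_0$ is \emph{tame} if its values lie in a fixed well-ordered set $\Sigma\subseteq[0,\infty)$, and for each $\delta>0$ there is a finite $F\subseteq\Sigma$ such that
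\begin{align}
\pr\big(C_0(x)\notin F\text{ for all }x\in S\big)\leq\delta^{|S|}\qquad\text{for all finite }S\subseteq\VV. \label{eq:tame}
\end{align}
\end{definition}

Well-ordered sets of reals are countable, so the initial states of Theorem \ref{thm:main} are tame. So is any configuration with values in a fixed finite set, however strong its dependence.

\begin{theorem}\label{thm:tame}
If $C_0$ is tame then the process on $\GG$ satisfies (\ref{eq:tails}).
\end{theorem}

\paragraph{With a small continuous part}
The conclusion is stable under changes of the law which are small in total variation.

\begin{proposition}\label{prop:perturb}
Let $\mu$ be a probability measure concentrated on a well-ordered subset of $[0,\infty)$. There is an $\eta=\eta(\mu,\GG)>0$ such that, for every probability measure $\nu$ on $[0,\infty)$, the process with i.i.d.\ amounts of law $(1-\eta)\mu+\eta\nu$ satisfies (\ref{eq:tails}).
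\end{proposition}

\subsection{A variant of the model}

Suppose that amounts can only be read to a precision $\theta>0$. That is, a vertex chooses where to send its resource by comparing the integers $\lceil C_n(y)/\theta\rceil$, again breaking ties uniformly. The amounts themselves are transferred and added exactly. We call this the \emph{rounded process}. Here no condition on the law is required.

\begin{theorem}\label{thm:rounded}
For every $\theta>0$ and every law on $[0,\infty)$, the rounded process on $\GG$ with i.i.d.\ initial amounts satisfies (\ref{eq:tails}).
\end{theorem}

\subsection{Open problems}

\paragraph{Non-atomic laws}
We have not solved the i.i.d.\ problem for all laws. In particular our results say nothing about uniform amounts on $[0,1]$ with exact comparisons, since the constants in Theorem \ref{thm:rounded} depend on $\theta$. The minimum principle still holds in that case. What is missing is a bound on the probability that a very long and slowly decreasing sequence of amounts passes through one vertex.

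\paragraph{Graphs of faster growth}
The minimum principle fails on the $3$-regular tree; see Remark \ref{rem:tree}. Can i.i.d.\ resources escape on some transitive graph which violates (\ref{eq:growth})?

\paragraph{Dependence on the law}
The time after which we show that only finite pieces remain comes from a compactness argument. On $\ZZ^d$, can it be chosen independently of the i.i.d.\ law?

\section{Flows}\label{sec:flows}

Most of our argument never uses the fact that amounts are added. We therefore work with a wider class of evolutions, which contains both the original and the rounded process. The main notation is collected here for reference.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Object & Symbol \\ \hline
Value used when comparing $x$ at time $n$ & $h_n(x)$ \\
Order in which $x$ breaks ties at time $n$ & $\pi_{n,x}$ \\
Vertex chosen by $x$ at time $n$ & $a_n(x)$ \\
Suppliers of $x$ at time $n$ & $E_n(x)$ \\
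Active vertices at time $n$ & $A_n$ \\ \hline
\end{tabular}
\end{center}

\begin{definition}[Flow]\label{def:flow}
Suppose that for each $n\geq 0$ and $x\in\VV$ we are given a value $h_n(x)\in[0,\infty)$, a linear order $\pi_{n,x}$ of $\Lambda_1(x)$, and a vertex $a_n(x)\in\Lambda_1(x)$. Call $x$ \emph{occupied} at time $n$ if $h_n(x)>0$, and \emph{empty} otherwise. The \emph{suppliers} of $x$ are the elements of
\[
E_n(x)=\{y: h_n(y)>0\text{ and }a_n(y)=x\}.
\]
Note that $x$ may be its own supplier. These data form a \emph{flow} if the following hold for all $n$ and $x$.
\begin{enumerate}
\item[(F1)] If $h_n(x)>0$ then $a_n(x)$ is the first, in the order $\pi_{n,x}$, of the maximisers of $h_n$ on $\Lambda_1(x)$. Otherwise $a_n(x)=x$.
\item[(F2)] We have $h_{n+1}(x)>0$ if and only if $E_n(x)\neq\emptyset$. If $E_n(x)=\{y\}$ then $h_{n+1}(x)=h_n(y)$.
\end{enumerate}
\end{definition}

We construct our processes using orders $\pi_{n,x}$ which are uniform, independent, and independent of $C_0$. We set $C_{n+1}(x)=\sum_{y\in E_n(x)}C_n(y)$ and $L_{n+1}(x)=a_n(L_n(x))$. Taking $h_n=C_n$ gives the distributed clustering process, and taking $h_n=\lceil C_n/\theta\rceil$ gives the rounded process. Both are flows. In both cases
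\begin{align}
C_n(x)=\sum_{y\,:\,L_n(y)=x}C_0(y), \label{eq:sum}
\end{align}
and every $y$ in this sum lies in $\Lambda_n(x)$.

\begin{definition}[Active vertices]
A vertex $x$ is \emph{active} at time $n$ if it is occupied and has an occupied neighbour. We write $A_n$ for the set of these vertices, and $A_\infty=\bigcap_nA_n$. We say that $x$ \emph{sends} at time $n$ if $a_n(x)\neq x$, and that it is \emph{emptied} at time $n$ if $h_n(x)>0=h_{n+1}(x)$.
\end{definition}

\begin{lemma}\label{lem:basic}
Every flow has the following properties.
\begin{enumerate}
\item[(a)] If $y\in E_n(x)$ then $h_n(z)\leq h_n(x)$ for all $z\in\Lambda_1(y)$. In particular $0<h_n(y)\leq h_n(x)$.
\item[(b)] An empty vertex stays empty, and so $A_{n+1}\subseteq A_n$.
\item[(c)] If $x$ sends at time $n$ then $x$ and $a_n(x)$ both lie in $A_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from (F1). By (a) an empty vertex has no suppliers, so (b) follows from (F2). If $x$ sends then it is occupied, and by (a) so is its neighbour $a_n(x)$. This gives (c).
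\end{proof}

\subsection{The minimum principle}

The value at a vertex can rise only when that vertex has at least two suppliers. In \cite{bm} and \cite{hlnrss} this observation is combined with an averaging over translations. We use it pathwise, applied only to the \emph{last} time each vertex crosses a given level.

\begin{lemma}[Minimum principle]\label{lem:minimum}
Consider a flow, let $m\leq T$, and let $x\in A_m$. Suppose that no vertex of $\Lambda_{R+1}(x)$ is emptied at any of the times $m,\ldots,T-1$. Then there is a vertex $z\in A_T\cap\Lambda_R(x)$ with $h_T(z)\leq h_m(x)$.
\end{lemma}
\begin{proof}
Put $M=h_m(x)$. By hypothesis, the set $U=A_n\cap\Lambda_R(x)$ is the same for all $n\in[m,T]$. Suppose for a contradiction that $h_T(z)>M$ for every $z\in U$. Let
\[
H=\{z\in U: h_n(z)\leq M\text{ for some }n\in[m,T]\},
\]
so that $x\in H$. For $z\in H$ let $\sigma(z)$ be the last such $n$. Thus $\sigma(z)<T$, and
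\begin{align}
h_{\sigma(z)}(z)\leq M<h_n(z)\qquad\text{whenever }\sigma(z)<n\leq T. \label{eq:last}
\end{align}
Set $D(z)=E_{\sigma(z)}(z)\subseteq\Lambda_1(z)$. By Lemma \ref{lem:basic}(a),
\begin{align}
h_{\sigma(z)}(y)\leq M\qquad\text{for all }y\in D(z). \label{eq:light}
\end{align}
These sets have three properties.
\begin{enumerate}
\item[(i)] \emph{$|D(z)|\geq 2$ for all $z\in H$.} Otherwise (F2) and (\ref{eq:light}) would give $h_{\sigma(z)+1}(z)\leq M$, contrary to (\ref{eq:last}).

\item[(ii)] \emph{The sets $D(z)$, $z\in H$, are pairwise disjoint.} Suppose that $y\in D(z)\cap D(z')$, where $\sigma(z)\leq\sigma(z')$. If the two times are equal then $z=a_{\sigma(z)}(y)=z'$. If $\sigma(z)<\sigma(z')$ then (\ref{eq:last}) gives $h_{\sigma(z')}(z)>M\geq h_{\sigma(z')}(z')$. Since $z\in\Lambda_1(y)$ and $y$ supplies $z'$ at time $\sigma(z')$, this contradicts Lemma \ref{lem:basic}(a).

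\item[(iii)] \emph{If $z\in H\cap\Lambda_{R-1}(x)$ then $D(z)\subseteq H$.} Let $y\in D(z)$. If $y=z$ there is nothing to prove. Otherwise $y$ sends at time $\sigma(z)$, so it is active then. It lies in $\Lambda_R(x)$, and hence in $U$. Now (\ref{eq:light}) shows that $y\in H$.
\end{enumerate}
Define $H_0=\{x\}$ and $H_{j+1}=\bigcup_{z\in H_j}D(z)$ for $0\leq j<R$. By (iii) and induction we have $H_j\subseteq H\cap\Lambda_j(x)$ for $j\leq R$. By (i) and (ii) we have $|H_{j+1}|\geq 2|H_j|$. Therefore $2^R\leq|H_R|\leq b(R)$, which contradicts (\ref{eq:growth}).
\end{proof}

\begin{remark}\label{rem:tree}
The base $2$ in (\ref{eq:growth}) is sharp for this lemma. On the $3$-regular tree, where $b(r)=3\cdot 2^r-2$, fix an end and let $\ell$ be a height function which increases by one with each step towards it. Take $C_0=(3/2)^{\ell}$. Every vertex always sends to its parent, and $C_n=(4/3)^nC_0$. So no vertex is ever emptied, and yet all amounts tend to infinity.
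\end{remark}

\subsection{Breaking ties}

The minimum principle stops values from rising. We now show that they are forced to fall as we move upstream. Ties are an obstacle, because equal amounts could in principle circulate forever. To deal with this we wait for a time at which all the ties in a large ball are broken consistently.

\begin{definition}[Orderly times]\label{def:orderly}
Let $\Lambda\subseteq\VV$ be finite. A time $n$ is \emph{orderly on $\Lambda$} if there is a proper colouring $\chi:\VV\to\{0,\ldots,\Delta\}$ such that, for every $y\in\Lambda$, the order $\pi_{n,y}$ lists $\Lambda_1(y)$ with the colours non-increasing.
\end{definition}

This is a condition on $(\pi_{n,y})_{y\in\Lambda}$ alone, and it passes to subsets of $\Lambda$. A proper colouring with $\Delta+1$ colours exists by the greedy algorithm. For our random orders, different times are therefore orderly on $\Lambda$ independently, each with probability at least $((\Delta+1)!)^{-|\Lambda|}$.

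\begin{lemma}[Descent]\label{lem:descent}
Consider a flow and let $x\in A_n$. Suppose that $n$ is orderly on $\Lambda_{\Delta+2}(x)$, and that no vertex of this ball is emptied at time $n$. Then there is a vertex $z\in A_n\cap\Lambda_{\Delta+2}(x)$ with $h_n(z)<h_n(x)$.
\end{lemma}
\begin{proof}
Let $\chi$ be as in Definition \ref{def:orderly}. Give each vertex $y$ the key $\kappa(y)=(h_n(y),\chi(y))$, and order keys lexicographically. Adjacent vertices have different keys. For each occupied $y\in\Lambda_{\Delta+2}(x)$, the vertex $a_n(y)$ maximises $\kappa$ on $\Lambda_1(y)$. So such a $y$ sends whenever it has a neighbour with a larger key, and if it sends then $\kappa(a_n(y))>\kappa(y)$.

Choose an occupied neighbour $x'$ of $x$, and let $y_0$ be whichever of $x$ and $x'$ has the smaller key. Then $y_0$ sends, and $h_n(y_0)\leq h_n(x)$. Suppose that $j\leq\Delta$ and that we have found a vertex $y_j\in\Lambda_{j+1}(x)$ which sends. As $y_j$ is not emptied it has a supplier $y_{j+1}$, necessarily different from $y_j$. Then $y_{j+1}\in\Lambda_{j+2}(x)$ sends, and $\kappa(y_{j+1})<\kappa(y_j)$.

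This produces $\Delta+2$ strictly decreasing keys. There are only $\Delta+1$ colours, so $h_n(y_{\Delta+1})<h_n(y_0)$. Take $z=y_{\Delta+1}$, which is active by Lemma \ref{lem:basic}(c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixation}}

Playing the last two lemmas against each other gives the following deterministic statement.

\begin{proposition}\label{prop:deterministic}
Consider a flow whose values all lie in a well-ordered set $W$. Suppose there are a vertex $o$ and times $t_r\to\infty$ such that $t_r$ is orderly on $\Lambda_r(o)$ for every $r\geq 1$. Then $A_\infty=\emptyset$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basic}(b), for each finite $\Lambda\subseteq\VV$ there is a time $m(\Lambda)$ such that, at all times $n\geq m(\Lambda)$, no vertex of $\Lambda$ is emptied and $A_n\cap\Lambda=A_\infty\cap\Lambda$. Suppose that $A_\infty\neq\emptyset$, and set
\begin{align}
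\alpha=\inf_{x\in A_\infty}\ \liminf_{r\to\infty}h_{t_r}(x)\in[0,\infty]. \label{eq:alpha}
\end{align}

\textbf{Step 1.} We show that some $x\in A_\infty$ has $h_{t_r}(x)<\alpha$ for infinitely many $r$. This is clear if $\alpha=\infty$. If $\alpha<\infty$ then, as $W$ is well-ordered, there is a $\beta>\alpha$ with $W\cap(\alpha,\beta)=\emptyset$. Choose $x'\in A_\infty$ with $\liminf_r h_{t_r}(x')<\beta$. Then $h_{t_r}(x')\leq\alpha$ for infinitely many $r$. For all sufficiently large such $r$ we have $\Lambda_{\Delta+2}(x')\subseteq\Lambda_r(o)$ and $t_r\geq m(\Lambda_{\Delta+2}(x'))$. Lemma \ref{lem:descent} then gives a vertex of $A_\infty\cap\Lambda_{\Delta+2}(x')$ whose value at time $t_r$ is less than $\alpha$. The ball is finite, so the same vertex $x$ occurs for infinitely many $r$.

\textbf{Step 2.} With this $x$, choose a time $m\geq m(\Lambda_{R+1}(x))$ at which $h_m(x)<\alpha$. For every $r$ with $t_r\geq m$, Lemma \ref{lem:minimum} gives a vertex $z\in A_\infty\cap\Lambda_R(x)$ with $h_{t_r}(z)\leq h_m(x)$. Again the same $z$ occurs for infinitely many $r$, and then
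\[
\liminf_{r\to\infty}h_{t_r}(z)\leq h_m(x)<\alpha .
\]
This contradicts (\ref{eq:alpha}).
\end{proof}

To apply this to the clustering process we need a classical fact due to Neumann \cite{neumann}. We include the short proof for subsets of the reals.

\begin{lemma}\label{lem:neumann}
If $\Sigma\subseteq[0,\infty)$ is well-ordered, then so is the set $\Sigma^*$ of finite sums of its elements, with repetitions and the empty sum allowed.
\end{lemma}
\begin{proof}
We may assume that $\Sigma$ has a positive element, and hence a least positive element $s$. Suppose that $u_1>u_2>\ldots$ lie in $\Sigma^*$. Each $u_i$ is a sum of at most $u_1/s$ positive elements of $\Sigma$. Passing to a subsequence, we can therefore write $u_i=u_{i,1}+\ldots+u_{i,k}$ with $k$ fixed and $u_{i,j}\in\Sigma$. Every sequence in a well-ordered set has a non-decreasing subsequence. Using this $k$ times gives a subsequence along which each summand is non-decreasing. Then so is $u_i$, a contradiction.
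\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixation}]
Suppose $\Sigma$ is well-ordered. By (\ref{eq:sum}) all amounts lie in $\Sigma^*$, which is well-ordered. Fix a vertex $o$. Almost surely, for each $r$ there is a time $t_r\geq r$ which is orderly on $\Lambda_r(o)$. Proposition \ref{prop:deterministic} gives $A_\infty=\emptyset$, and fixation follows from Lemma \ref{lem:basic}(b) and (c).

Conversely, suppose $\Sigma$ contains a sequence $s_0>s_1>\ldots$. Take a geodesic ray $x_0,x_1,\ldots$ in $\GG$, set $C_0(x_i)=s_i$, and leave all other vertices empty. By induction $C_n(x_0)=s_0+\ldots+s_n$, and $C_n(x_i)=s_{i+n}$ for $i\geq 1$. Hence $x_1$ sends to $x_0$ at every step.
\end{proof}

\section{Exponential tails}\label{sec:tails}

We now prove Theorems \ref{thm:tame} and \ref{thm:rounded} together, and deduce Theorem \ref{thm:main}. So far we know that each vertex eventually becomes inactive. To rule out escape we must show that the vertices which are slow to do so cannot form long paths.

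\subsection{A uniform bound}

The first task is to make Proposition \ref{prop:deterministic} uniform.

\begin{lemma}\label{lem:compact}
Let $W\subseteq[0,\infty)$ be well-ordered. For each $r\geq 1$ let $Q_r\subseteq W$ be finite, and let $N_r\geq r$ be an integer. Then there is an $n_0$ with the following property. If a flow and a vertex $x$ satisfy, for every $r\geq 1$,
\begin{enumerate}
\item[(a)] $h_n(y)\in Q_r$ for all $n\leq r$ and all $y\in\Lambda_r(x)$, and
\item[(b)] some time in $[r,N_r]$ is orderly on $\Lambda_r(x)$,
\end{enumerate}
then $x\notin A_{n_0}$.
\end{lemma}
\begin{proof}
By transitivity it is enough to consider one fixed $x$. Let $\mathcal{K}$ be the set of flows which satisfy (a) and (b) for every $r$. On $\mathcal{K}$, each of the countably many coordinates $h_n(y)$, $\pi_{n,y}$ and $a_n(y)$ is confined to a finite set. Each instance of (F1), (F2), (a) or (b) involves finitely many coordinates. So $\mathcal{K}$ is a closed subset of a product of finite discrete spaces, and is compact.

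The sets $\mathcal{K}\cap\{x\in A_n\}$ are closed and decreasing in $n$. Every flow in $\mathcal{K}$ satisfies the hypotheses of Proposition \ref{prop:deterministic} with $o=x$, so these sets have empty intersection. Hence one of them is empty.
\end{proof}

\subsection{The active set is sparse}

The sets $Q_r$ and the times $N_r$ in Lemma \ref{lem:compact} are arbitrary. We can therefore make a failure at scale $r$ as unlikely as we please, at the price of increasing $n_0$.

\begin{proposition}\label{prop:sparse}
Consider either the distributed clustering process with a tame initial state, or the rounded process with i.i.d.\ initial amounts. For every $\varepsilon\in(0,1)$ there is an $n_0$ such that
\begin{align}
\pr(S\subseteq A_{n_0})\leq\varepsilon^{|S|}\qquad\text{for all finite }S\subseteq\VV. \label{eq:sparse}
\end{align}
\end{proposition}
\begin{proof}
\textbf{Step 1: choice of $n_0$.} For $r\geq 1$ set
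\[
p_r=2^{-r-1}(\varepsilon/2)^{b(2r)},\qquad \delta_r=p_r^{\,2^r}/b(r).
\]
Choose $N_r\geq r$ so large that the probability that no time in $[r,N_r]$ is orderly on a given ball of radius $r$ is at most $p_r$. Choose a set $F_r$ which satisfies (\ref{eq:tame}) with $\delta=\delta_r$. For the original process we take $F_r$ to be a finite subset of $\Sigma$, using tameness. For the rounded process we take it to be a bounded interval, using independence.

Call $x$ \emph{$r$-bad of type 1} if $C_0(y)\notin F_r$ for some $y\in\Lambda_r(x)$. Call it \emph{$r$-bad of type 2} if no time in $[r,N_r]$ is orderly on $\Lambda_r(x)$.

Suppose that $x$ is not $r$-bad, of either type, for any $r$. If $n\leq r$ and $y\in\Lambda_r(x)$, then by (\ref{eq:sum}) the amount $C_n(y)$ is a sum of at most $b(r)$ elements of $F_{2r}$. In both cases it follows that $h_n(y)$ lies in a finite set $Q_r$, which depends on neither $x$ nor the realisation. For the original process $Q_r\subseteq\Sigma^*$, and for the rounded process $Q_r\subseteq\{0,1,2,\ldots\}$. Lemmas \ref{lem:neumann} and \ref{lem:compact} therefore provide a deterministic $n_0$ such that
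\begin{align}
\text{every }x\in A_{n_0}\text{ is }r\text{-bad for some }r\geq 1. \label{eq:bad}
\end{align}

\textbf{Step 2: disjoint witnesses.} Fix a finite set $S$. A \emph{witness} is a subset $S'\subseteq S$, together with a radius $r(x)\geq 1$ and a type $i(x)\in\{1,2\}$ for each $x\in S'$, such that the balls $\Lambda_{r(x)}(x)$, $x\in S'$, are pairwise disjoint and
\begin{align}
\sum_{x\in S'}b(2r(x))\geq|S|. \label{eq:cover}
\end{align}
The witness \emph{occurs} if each $x\in S'$ is $r(x)$-bad of type $i(x)$.

If $S\subseteq A_{n_0}$ then some witness occurs, by the usual Vitali covering argument. Indeed, use (\ref{eq:bad}) to assign a radius and a type to each $x\in S$. Go through $S$ in order of non-increasing radius, and keep a vertex if its ball is disjoint from those already kept. Every vertex of $S$ is then within distance $2r(x)$ of some kept vertex $x$, which gives (\ref{eq:cover}).

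\textbf{Step 3: the union bound.} We claim that a given witness occurs with probability at most $\prod_{x\in S'}p_{r(x)}$. Because the balls are disjoint, the events of type 2 are independent of each other and of $C_0$, and each has probability at most $p_{r(x)}$.

For the events of type 1, let $k_r$ be the number of $x\in S'$ with $i(x)=1$ and $r(x)=r$. Let $Y_r$ be the event that all of these vertices are $r$-bad of type 1. On $Y_r$ we can choose one vertex with initial amount outside $F_r$ from each of $k_r$ disjoint balls. So (\ref{eq:tame}) gives
\[
\pr(Y_r)\leq(b(r)\delta_r)^{k_r}=p_r^{\,2^rk_r}.
\]
Since $\sum_{r\geq 1}2^{-r}=1$, we obtain
\[
\pr\Big(\bigcap_{r\geq 1}Y_r\Big)\leq\min_{r\geq 1}\pr(Y_r)\leq\prod_{r\geq 1}\pr(Y_r)^{2^{-r}}\leq\prod_{r\geq 1}p_r^{k_r},
\]
and the claim follows.

By (\ref{eq:cover}), the bound in the claim is at most $(\varepsilon/2)^{|S|}\prod_{x\in S'}2^{-r(x)-1}$. In a witness each vertex of $S$ is either left out, or is given a radius and one of two types. Summing over all witnesses,
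\[
\pr(S\subseteq A_{n_0})\leq(\varepsilon/2)^{|S|}\Big(1+2\sum_{r\geq 1}2^{-r-1}\Big)^{|S|}=\varepsilon^{|S|}. \qedhere
\]
\end{proof}

\subsection{The final clusters -- proof of Theorems \ref{thm:main}, \ref{thm:tame} and \ref{thm:rounded}}

Once the active set has broken into small pieces, each piece settles quickly. This step needs no assumption on the amounts.

\begin{lemma}\label{lem:finish}
Consider the original or the rounded process with an arbitrary random initial state. If (\ref{eq:sparse}) holds for some $n_0$ with $\varepsilon=1/(2\Delta^2)$, then (\ref{eq:tails}) holds.
\end{lemma}
\begin{proof}
Let $\Gamma(u)$ be the connected component of $u$ in $A_{n_0}$ if $u\in A_{n_0}$, and let $\Gamma(u)=\{u\}$ otherwise. These sets partition $\VV$. A connected set of $k$ vertices which contains $u$ is the range of a walk of length $2(k-1)$ from $u$, so there are at most $\Delta^{2k}$ such sets. Hence
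\begin{align}
\pr(|\Gamma(u)|>k)\leq\Delta^{2k}\varepsilon^k=2^{-k}\qquad\text{for all integers }k\geq 1. \label{eq:component}
\end{align}
By Lemma \ref{lem:basic}(b) and (c), a resource which is at $u$ at time $n_0$ stays in $\Gamma(u)$ from then on.

\textbf{The size of a cluster.} If $y\in K(x)$ then $L_n(y)=L_n(x)$ for all large $n$, and so $L_{n_0}(y)\in\Gamma(L_{n_0}(x))$. Each resource moves a distance of at most $n_0$ by time $n_0$. Therefore
\[
|K(x)|\leq b(n_0)\max_{u\in\Lambda_{n_0}(x)}|\Gamma(u)|,
\]
and (\ref{eq:component}) gives $\pr(|K(x)|>b(n_0)k)\leq b(n_0)2^{-k}$.

\textbf{The resting time.} Fix $u$ and write $\Gamma=\Gamma(u)$, which is almost surely finite. Let $\mathcal{F}_n$ be generated by $C_0$ and the orders used before time $n$. Then $\Gamma$ is $\mathcal{F}_{n_0}$-measurable.

Suppose that $n\geq n_0$ and $\Gamma\cap A_n\neq\emptyset$. By some fixed rule, choose a vertex $y\in\Gamma\cap A_n$ at which $h_n$ is least. It has at least one occupied neighbour. All its occupied neighbours lie in $\Gamma\cap A_n$, and so have value at least $h_n(y)$. Consequently, for each occupied $z\in\Lambda_1(y)$, the ball $\Lambda_1(z)$ contains a vertex other than $y$ with value at least $h_n(y)$. (If $z\neq y$ then $z$ itself is such a vertex.) Given $\mathcal{F}_n$, these vertices $z$ choose independently, and each has $a_n(z)\neq y$ with probability at least $1/2$. So $y$ is emptied at time $n$ with conditional probability at least $q=2^{-\Delta-1}$.

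Let $X_n$ be the number of occupied vertices of $\Gamma$ at time $n$, and set $Z_n=2^{X_n}\mathbf{1}\{\Gamma\cap A_n\neq\emptyset\}$. Both factors are non-increasing in $n$, so the previous paragraph gives
\[
\ex(Z_{n+1}\mid\mathcal{F}_n)\leq(1-q/2)Z_n\qquad\text{for }n\geq n_0.
\]
On the event $\{|\Gamma|\leq k\}$ we have $Z_{n_0}\leq 2^k$. Together with (\ref{eq:component}), this shows that for all $j,k\geq 1$
\[
\pr(\Gamma\cap A_{n_0+j}\neq\emptyset)\leq 2^{-k}+2^k\ee^{-qj/2}.
\]
Finally, if $\tau(x)>n_0+j$ then $\Gamma(u)\cap A_{n_0+j}\neq\emptyset$ for the vertex $u=L_{n_0}(x)\in\Lambda_{n_0}(x)$. Taking $k=\lceil qj/4\rceil$ we conclude that
\[
\pr(\tau(x)>n_0+j)\leq b(n_0)\big(2^{-qj/4}+2\ee^{-qj/4}\big). \qedhere
\]
\end{proof}

Theorems \ref{thm:tame} and \ref{thm:rounded} follow at once from Proposition \ref{prop:sparse} and Lemma \ref{lem:finish}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
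The initial state is tame and $\ZZ^d$ satisfies (\ref{eq:growth}), so (\ref{eq:tails}) is a special case of Theorem \ref{thm:tame}. In particular, almost surely every resource has a final position $L_\infty(y)$. By Theorem \ref{thm:fixation}, for each $x$ the set $\{y:L_n(y)=x\}$ is eventually constant, and it then equals $\{y:L_\infty(y)=x\}$. So $C_\infty(x)$ exists. By (\ref{eq:sum}) and translation invariance, as in \cite[Section 3]{hlnrss},
\[
\ex\,C_\infty(0)=\sum_{y\in\ZZ^d}\ex\big[C_0(y)\mathbf{1}\{L_\infty(y)=0\}\big]
=\sum_{y\in\ZZ^d}\ex\big[C_0(0)\mathbf{1}\{L_\infty(0)=-y\}\big]=\ex\,C_0(0). \qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:perturb}}

The amount $C_{n+1}(x)$ is determined by the values of $C_n$ on $\Lambda_2(x)$ and the orders $\pi_{n,y}$ with $y\in\Lambda_1(x)$. Given the orders, the event $\{x\in A_n\}$ therefore depends only on the initial amounts in $\Lambda_{2n+1}(x)$. This lets us compare the perturbed process with the unperturbed one up to a fixed time.

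Let $C_0$ be i.i.d.\ with law $\mu$. Put $\varepsilon=1/(4\Delta^2)$, take $n_0$ from Proposition \ref{prop:sparse}, and set
\[
\rho=2n_0+1,\qquad \eta=\varepsilon^{b(2\rho)}/b(\rho).
\]
Mark each vertex with probability $\eta$, independently of everything else. Obtain $C_0'$ from $C_0$ by giving each marked vertex a new independent amount of law $\nu$. Then $C_0'$ is i.i.d.\ with law $(1-\eta)\mu+\eta\nu$. Run both processes with the same orders, and let $A_n'$ be the active set of the second. If $x\in A_{n_0}'$, then either $x\in A_{n_0}$ or $\Lambda_\rho(x)$ contains a marked vertex.

Any finite set $S'$ contains at least $|S'|/b(2\rho)$ vertices whose balls of radius $\rho$ are pairwise disjoint. So the probability that every vertex of $S'$ is within distance $\rho$ of a mark is at most
\[
(\eta\, b(\rho))^{|S'|/b(2\rho)}=\varepsilon^{|S'|}.
\]
The marks are independent of $A_{n_0}$, and hence for every finite $S$
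\[
\pr(S\subseteq A_{n_0}')\leq\sum_{S'\subseteq S}\varepsilon^{|S'|}\,\pr(S\setminus S'\subseteq A_{n_0})\leq(2\varepsilon)^{|S|}=(2\Delta^2)^{-|S|}.
\]
Lemma \ref{lem:finish} now gives (\ref{eq:tails}) for the process started from $C_0'$. \qed

\end{document}
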